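\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\Hy}{\mathbb{H}^2}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Fair partitions of the hyperbolic plane into incongruent triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of R.\ Nandakumar, Kupavskii, Pach and Tardos proved that pairwise incongruent triangles with a common area and a common perimeter cannot tile the Euclidean plane. We show that they can tile the hyperbolic plane, and that the common area may be any number in $(0,\pi)$. Moreover, for every perimeter $P \ge 30$ we determine the possible areas up to an error that is doubly exponentially small in $P$. To this accuracy, the threshold is the largest area of a triangle of perimeter $P$ in which one side is twice as long as another.
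\end{abstract}

\maketitle

\section{Introduction}

Many problems on tilings ask for tiles that are all alike in some respect and yet all different in shape. Call a tiling \emph{fair} if its tiles have a common area and a common perimeter. In 2014 R.\ Nandakumar \cite{n} raised the following problem.

\begin{quest}\label{q:euclid}
Does the Euclidean plane have a fair tiling by pairwise incongruent triangles?
\end{quest}

The answer is negative, by the following result of Kupavskii, Pach and Tardos.

\begin{thm}[\cite{kpt1}]\label{thm:kpt}
Every fair tiling of the Euclidean plane by triangles contains two triangles that share a side, and hence are congruent.
\end{thm}

The known positive results give up either the fairness or the triangles. If the perimeters need only be bounded, then incongruent triangles of equal area do tile the Euclidean plane \cite{f,kpt2}, even vertex-to-vertex \cite{fr1} and arbitrarily close to the tiling by equilateral triangles \cite{fr2}. Incongruent triangles of equal perimeter with areas bounded away from zero tile it as well \cite{kpt2}. Frettl\"oh and Richter found fair tilings by incongruent convex quadrangles \cite{fr2} and pentagons \cite{fr3}.

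Here we keep all the conditions of Question~\ref{q:euclid} and change the geometry.

\begin{quest}\label{q:hyp}
Does the hyperbolic plane have a fair tiling by pairwise incongruent triangles? If so, for which areas $A$ and perimeters $P$?
\end{quest}

We know of no earlier result on this question. The local difficulty is the same as in the Euclidean plane: two triangles of equal area and perimeter that have a side length in common are congruent. However, the proof of Theorem~\ref{thm:kpt} uses that the boundary of a large disc is negligible, and this fails in the hyperbolic plane.

Let $A^*(P)$ be the largest area of a hyperbolic triangle of perimeter $P$ in which one side is twice as long as another. Our main result, Theorem~\ref{thm:yes}, provides the required tiling whenever $P \ge 30$ and $A<A^*(P)$. So the first part of Question~\ref{q:hyp} has a positive answer. For example, one may take $A=1$ and $P=30$. The construction is given in Section~\ref{sec:yes}. In Section~\ref{sec:no} we prove Theorem~\ref{thm:no}, which shows that the bound $A^*(P)$ cannot be raised by more than
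\[
\epsilon(P)=\exp\big(-0.4\,e^{P/10}\big),
\]
and that some lower bound on $P$ is needed. Table~\ref{tab:all} collects these results. The pairs $(A,P)$ that it does not cover are left open.

\begin{table}[h]
\begin{tabular}{ll|cl}
\hline
Plane & Parameters & Tiling & \\
\hline
Euclidean & all & No & \cite{kpt1}\\
hyperbolic & $P \ge 30$, \ $0<A<A^*(P)$ & Yes & Theorem~\ref{thm:yes}\\
hyperbolic & $P \ge 30$, \ $A \ge A^*(P)+\epsilon(P)$ & No & Theorem~\ref{thm:no} (a)\\
hyperbolic & $A \ge P^{5/2}/11$ & No & Theorem~\ref{thm:no} (b)\\
\hline
\end{tabular}
\medskip
\caption{Existence of tilings by pairwise incongruent triangles of area $A$ and perimeter $P$.\label{tab:all}}
\end{table}

\subsection{Notation}
We write $\Hy$ for the hyperbolic plane of curvature $-1$. Triangles are compact and non-degenerate, and have geodesic sides. A triangle of area $A$ has angle sum $\pi-A$. Congruence refers to all isometries of $\Hy$, and a \emph{shape} is a congruence class. A \emph{tiling} is a family of triangles with disjoint interiors whose union is $\Hy$.

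Throughout, $A \in (0,\pi)$ and $P=2s>0$ are fixed, and a triangle of area $A$ and perimeter $P$ is called \emph{fair}. A fair triangle has diameter less than $s$. By comparing areas one sees that every family of fair triangles with disjoint interiors is \emph{locally finite}: a bounded set meets only finitely many of its members.

\subsection{Fair triangles}
We shall work with the function
\[
g(t)=\log\coth\frac t2=\arsinh\frac1{\sinh t}=2\sum_{j=0}^\infty \frac{e^{-(2j+1)t}}{2j+1}, \qquad t>0.
\]
It is a decreasing involution of $(0,\infty)$, and it is strictly convex because $g'(t)=-1/\sinh t$. The series gives
\begin{equation}\label{eq:g}
2e^{-t}<g(t)<\frac{2e^{-t}}{1-e^{-2t}}, \qquad g(t+h) \le e^{-h}g(t) \quad\mbox{for } h \ge 0.
\end{equation}

Three numbers $a,b,c$ with sum $2s$ are the side lengths of a triangle if and only if all of them are less than $s$. By the classical formula of L'Huilier (see for instance \cite{w}), the area $S$ of that triangle satisfies
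\begin{equation}\label{eq:lhuilier}
\tan^2\frac S4=\tanh\frac s2\,\tanh\frac{s-a}2\,\tanh\frac{s-b}2\,\tanh\frac{s-c}2.
\end{equation}
Put
\[
L(S)=2\log\cot\frac S4, \qquad G(a,b,c)=g(s-a)+g(s-b)+g(s-c), \qquad E=L(A)-g(s).
\]
Then \eqref{eq:lhuilier} reads $L(S)=g(s)+G(a,b,c)$. Note that
\begin{equation}\label{eq:L}
L(\pi)=0, \qquad L'(S)=-\frac1{\sin(S/2)} \le -1.
\end{equation}
So a triangle of perimeter $P$ is fair if and only if $G=E$, and its area exceeds $A$ if and only if $G<E$.

The function $G(a,2a,2s-3a)$ tends to infinity at both ends of the interval $\frac s3<a<\frac s2$. Hence the maximum defining $A^*(P)$ is attained. Taking $a=\frac{2s}5$ and using \eqref{eq:g} and \eqref{eq:L} we get
\begin{equation}\label{eq:Astar}
\pi-A^*(P) \le L\big(A^*(P)\big) \le g(s)+g\Big(\frac{3s}5\Big)+2g\Big(\frac s5\Big)<4.02\,e^{-P/10} \quad\mbox{for } P \ge 30.
\end{equation}
In particular, $A^*(P)>2.9$ for $P \ge 30$, and $A^*(P) \to \pi$ as $P \to \infty$.

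For $0<t<s$ define $\theta(t) \in (0,\pi)$ by
\begin{equation}\label{eq:theta}
\cot\frac{\theta(t)}2=\frac{Q(t)-\cos(A/2)}{\sin(A/2)}, \qquad\mbox{where}\quad Q(t)=\frac{\cosh(s-t/2)}{\cosh(t/2)}>1.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If the perimeter and the side $c$ of a triangle are fixed, then its area is a continuous, strictly decreasing function of $|a-b|$ that tends to $0$ as the triangle degenerates. In particular, fair triangles with a common side length are congruent.
\item[(b)] The function $\theta$ is continuous and strictly increasing. In a fair triangle, the angle opposite a side of length $t$ is $\theta(t)$. In particular, fair triangles with a common angle are congruent.
\item[(c)] If $u \ge 9$, $u+0.4 \le v<s$ and $\theta(v) \le \frac\pi4$, then $\theta(u)<\frac34\theta(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows from \eqref{eq:lhuilier} and the strict convexity of $g$.

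(b) Monotonicity follows from
\begin{equation}\label{eq:Q}
(\log Q)'(t)=-\frac12\Big(\tanh\Big(s-\frac t2\Big)+\tanh\frac t2\Big) \le -\tanh\frac t2.
\end{equation}
Let $\alpha,\beta,\gamma$ be the angles opposite the sides $a,b,c$ of a fair triangle. The half-angle formulas
\[
\sin^2\frac\alpha2=\frac{\sinh(s-b)\sinh(s-c)}{\sinh b\,\sinh c}, \qquad
\cos^2\frac\alpha2=\frac{\sinh s\,\sinh(s-a)}{\sinh b\,\sinh c}
\]
and their counterparts for $\beta$ and $\gamma$ give
\[
\sin\frac{A+\alpha}2=\cos\frac{\beta+\gamma}2=\frac{\sinh s-\sinh(s-a)}{\sinh a}\,\sin\frac\alpha2=Q(a)\sin\frac\alpha2.
\]
Dividing by $\sin\frac\alpha2$ we obtain $\alpha=\theta(a)$.

(c) By \eqref{eq:Q}, $Q(u)>1.49\,Q(v)$. Since $0.94<x\cot x<1$ for $0<x \le \frac\pi8$, formula \eqref{eq:theta} yields
\[
\frac2{\theta(u)}>\cot\frac{\theta(u)}2>1.49\cot\frac{\theta(v)}2>1.49\cdot0.94\cdot\frac2{\theta(v)}>\frac43\cdot\frac2{\theta(v)}. \qedhere
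\]
\end{proof}

\section{Fair tilings of the hyperbolic plane by incongruent triangles}\label{sec:yes}

The proof below builds on three known ideas. Cutting triangles off unbounded convex regions, which are split from time to time by new rays, is the procedure of \cite{kpt2}. Using a continuous parameter at each step to avoid the finitely many shapes placed so far is the method of \cite{f,fr1}. Matching one side of a tile with sides of two further tiles is familiar from B\"or\"oczky's binary tiling \cite{b} and from the tilings of Margulis and Mozes \cite{mm}. Our task is to find a splitting rule that fixes both area and perimeter, leaves every new tile some freedom, and can be repeated forever.

\begin{thm}\label{thm:yes}
Let $P \ge 30$ and $0<A<A^*(P)$. Then $\Hy$ has a tiling by pairwise incongruent triangles of area $A$ and perimeter $P$. In particular, for every $A \in (0,\pi)$ there is such a tiling for all sufficiently large $P$.
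\end{thm}

\begin{proof}
The second claim follows from the first by \eqref{eq:Astar}. For the first, we keep the untiled part of $\Hy$ divided into wedges and half-strips. A wedge receives a fan of triangles at its apex, and a half-strip receives two triangles on its base, see Figure~\ref{fig:split}. One side of each new triangle becomes the base of a new half-strip.

So we need an interval of base lengths that is reproduced when a base is roughly halved and fair triangles are erected over the two parts. This interval is found in Lemma~\ref{lem:interval}, the only place where $A<A^*(P)$ is used. Lemma~\ref{lem:split} then describes a single step of the construction. Finally we check that no point remains uncovered.

\begin{lem}\label{lem:interval}
There are numbers $u,v$ with $u \ge 9$, $u+0.4 \le v \le 2u$ and $v<s$ such that
\begin{enumerate}
\item[(a)] $\theta(v) \le \frac A4$,
\item[(b)] every $t \in (u,v)$ is a side length of a fair triangle that has another side of length at most $u$,
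\item[(c)] every $t \in \big(\frac u2,\frac v2\big)$ is a side length of a fair triangle that has another side with length in $[u,v]$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $s \ge 15$.

\emph{Case 1: $A<\frac{4\pi}5$.} Then $E>2\log\cot\frac\pi5-g(15)>0.63$, so $z=g(E)$ is less than $1.2$. Put
\[
m=\tfrac23(s+z), \qquad u=m-0.4, \qquad v=m+0.4.
\]
We have $m>10$ and $s-v=\frac13(s-2z)-0.4>3.8$, which gives the required inequalities for $u$ and $v$. Moreover $Q(v)>\frac12e^{s-v}>5$, and (a) follows from
\[
\theta(v)<2\tan\frac{\theta(v)}2=\frac{2\sin(A/2)}{Q(v)-\cos(A/2)}<\frac A4.
\]

Let $t$ be as in (b) or (c), and put $t'=s+z-t=\frac32m-t$. For $0 \le h \le 0.2$ we have $t'+h<\frac m2+0.6<u$ in the situation of (b), and $t'+h \in (u,v)$ in the situation of (c). So $t$, $t'+h$, $s-z-h$ are the sides of a triangle of perimeter $P$, and it suffices to find an $h$ for which this triangle is fair. Its value of $G$ is
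\[
g(s-t)+g(s-t'-h)+g(z+h).
\]
For $h=0$ this exceeds $g(z)=E$. For $h=0.2$ it is at most $2g(3.8)+e^{-0.2}E<0.09+0.82E<E$, by \eqref{eq:g}. Hence it equals $E$ for some $h$ in between.

\emph{Case 2: $A \ge \frac{4\pi}5$.} Let $a_0$, $2a_0$, $2s-3a_0$ be the sides of a triangle of area $A^*(P)$, and put
\[
x=s-a_0, \qquad y=s-2a_0, \qquad z=3a_0-s.
\]
The derivative of $G(a,2a,2s-3a)$ vanishes at $a_0$, that is,
\begin{equation}\label{eq:crit}
\frac1{\sinh x}+\frac2{\sinh y}=\frac3{\sinh z}.
\end{equation}
As $y<x$, this implies $\sinh y<\sinh z<\frac32\sinh y$, and so $y<z<y+\log\frac32$. Together with $3y+2z=s$ we get
\begin{equation}\label{eq:y}
2.8<y<\frac s5.
\end{equation}
Since $\arsinh$ is concave on $[0,\infty)$, the inequality $\sinh z<\frac32\sinh y$ also gives $g(z)>\frac23g(y)$. Now $A<A^*(P)$ shows that
\begin{equation}\label{eq:E}
E>g(x)+g(y)+g(z)>\tfrac53g(y).
\end{equation}

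Let $u=2a_0=s-y$. By \eqref{eq:y}, $u>\frac45s \ge 12$ and $\frac u2>y+3$. The triples $(a,b,c)$ with sum $P$ and $G(a,b,c) \le E$ form a compact convex set $D$ that is invariant under permutations of the coordinates. Let $v$ be the largest coordinate occurring in $D$. Then $v<s<2u$. For the isosceles triangle with perimeter $P$ and base $u+0.4$, the estimates \eqref{eq:g}, \eqref{eq:y} and \eqref{eq:E} give
\[
G=g(y-0.4)+2g\Big(\frac u2+0.2\Big)<\big(1.51+2e^{-3}\big)g(y)<E.
\]
Therefore $v \ge u+0.4$.

By convexity, every $t \in [u,v]$ is a coordinate of a point of $D$. By Lemma~\ref{lem:basic} (a), it is then a side length of a fair triangle. The shortest side of that triangle has length at most $\frac23s<u$, which proves (b). For $t=v$ we see that $\theta(v)$ is an angle of a fair triangle. So $\theta(v)<\pi-A \le \frac A4$, which is (a).

For (c), note that $a_0<t<\frac s2<2s-u-t$. By Lemma~\ref{lem:basic} (a), applied with the fixed side $u$, the triangle with sides $t$, $u$, $2s-u-t$ has area greater than $A^*(P)$, hence greater than $A$. Keeping $t$ and the perimeter fixed, increase its second side towards $s$. The area tends to $0$, so at some moment it equals $A$. At that moment the length of the second side is in $[u,v]$, by the definition of $v$.
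\end{proof}

Fix $u$ and $v$ as in Lemma~\ref{lem:interval}. By Lemma~\ref{lem:basic} (c),
\begin{equation}\label{eq:angles}
\theta(u)<\tfrac34\theta(v) \quad\mbox{and}\quad 4\theta(v) \le A.
\end{equation}

A \emph{wedge} is a closed convex region bounded by two rays with a common starting point, its vertex. Its angle may be $\pi$. Next consider two rays that start at distinct points $p$ and $q$ and enter the same open half-plane bounded by the line $pq$. Their \emph{slopes} are the angles $\varphi,\psi \in (0,\pi)$ that they make with this line, directed from $p$ to $q$. If $\varphi \ge \psi$, then the rays do not meet, since no triangle has two angles $\varphi$ and $\pi-\psi$. In this case we call the closed convex region bounded by the rays and the segment $pq$ a \emph{half-strip} with \emph{base} $pq$ and slopes $(\varphi,\psi)$. Its interior angles at the vertices $p$ and $q$ are $\varphi$ and $\pi-\psi$.

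An \emph{admissible region} is either
\begin{itemize}
\item[(i)] a wedge whose angle is at least $3\theta(v)$, or
\item[(ii)] a half-strip whose base length is in $(u,v)$ and whose slopes satisfy $\varphi>A$ and $\psi \le \theta(u)$.
\end{itemize}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.85]
\begin{scope}
\filldraw[fill=gray!25] (0,0)--(50:2.9)--(70:2.1)--cycle;
\filldraw[fill=gray!25] (0,0)--(70:2.8)--(91:2.2)--cycle;
\filldraw[fill=gray!25] (0,0)--(91:3.0)--(109:2.0)--cycle;
\filldraw[fill=gray!25] (0,0)--(109:2.7)--(131:2.3)--cycle;
\draw[very thick] (50:4.2)--(0,0)--(131:4.2);
\draw (0,0)--(70:4.2) (0,0)--(91:4.2) (0,0)--(109:4.2);
\end{scope}
\begin{scope}[xshift=6cm]
\coordinate (p) at (0,0);
\coordinate (m) at (2.5,0);
\coordinate (q) at (5.2,0);
\coordinate (wa) at (78:2.8);
\path (m)++(63:2.8) coordinate (wb);
\filldraw[fill=gray!25] (p)--(m)--(wa)--cycle;
\filldraw[fill=gray!25] (m)--(q)--(wb)--cycle;
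\draw[very thick] (122:4)--(p)--(q)--++(25:2.6);
\draw (p)--++(78:4.3) (m)--++(63:4.6);
\draw[dotted] (q)--++(2.4,0);
\node[below] at (p) {$p_1$};
\node[below] at (m) {$p_2$};
\node[below] at (q) {$p_3$};
\node[left] at (wa) {$w_1$};
\node[left] at (wb) {$w_2$};
\node[below] at (1.25,0) {$a_1$};
\node[below] at (3.85,0) {$a_2$};
\node at (1.85,1.55) {$b_1$};
\node at (4.8,1.4) {$b_2$};
\node at (.42,.3) {\small$\beta_1$};
\node at (3.02,.28) {\small$\beta_2$};
\node at (6.6,.3) {\small$\psi$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Dissections of a wedge (left) and of a half-strip (right), drawn schematically. Grey triangles are fair, and the white regions between consecutive rays are admissible.\label{fig:split}}
\end{figure}

\begin{lem}\label{lem:split}
Let $R$ be an admissible region and let $F$ be a finite set of shapes. Then $R$ can be dissected into finitely many fair triangles and finitely many admissible regions such that
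\begin{enumerate}
\item[(a)] the shapes of the triangles are distinct and do not belong to $F$,
\item[(b)] every vertex of a new region is a vertex of one of the triangles,
\item[(c)] every bounding ray of a new region either is contained in a bounding ray of $R$, or lies in the interior of $R$ except possibly for its starting point.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $R$ is a wedge of angle $\omega$.} Let $I=(\theta(u),\theta(v))$. By Lemmas~\ref{lem:basic} (b) and \ref{lem:interval} (b), every angle in $I$ occurs in exactly one fair shape. Each shape accounts for at most three elements of $I$. Put $n=\lfloor\omega/\theta(v)\rfloor+1$. Then $n \ge 4$ and $\frac{n-1}n\theta(v) \le \frac\omega n<\theta(v)$, so $\frac\omega n \in I$ by \eqref{eq:angles}.

Choose $\omega_1,\ldots,\omega_{n-2} \in I$ one after another such that their shapes are distinct and not in $F$. Take them so close to $\frac\omega n$ that $\omega'=\omega-\omega_1-\cdots-\omega_{n-2}$ satisfies $\frac{\omega'}2 \in I$. There are infinitely many ways to write $\omega'=\omega_{n-1}+\omega_n$ with distinct summands from $I$. If both summands give the same shape, then that shape has the angle $\pi-A-\omega'$, and there is at most one such shape. So all but finitely many choices lead to $n$ distinct shapes outside $F$.

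Split $R$ into wedges of angles $\omega_1,\ldots,\omega_n$, and cut the corresponding fair triangle off the tip of each. Consider one of these triangles. Its side opposite the tip has length in $(u,v)$. By Lemma~\ref{lem:interval} (b), one of the two angles at this side, say $\alpha$, is at most $\theta(u)$. The other one, say $\gamma$, is less than $\pi-A$. The rest of the small wedge is a half-strip with slopes $(\pi-\gamma,\alpha)$, and hence is admissible.

\emph{Case 2: $R$ is a half-strip with base $p_1p_3$ of length $t$ and slopes $(\varphi,\psi)$.} We may assume that $F$ contains the at most two fair shapes with a side of length $u$ or $v$. There are infinitely many ways to write $t=a_1+a_2$ with distinct $a_1,a_2 \in \big(\frac u2,\frac v2\big)$. Choose one for which neither summand is a side length of a shape in $F$. By Lemma~\ref{lem:interval} (c) there are fair triangles $\Delta_1,\Delta_2$ such that $\Delta_i$ has sides $a_i,b_i,c_i$ with $b_i \in [u,v]$. Their shapes are not in $F$, so in fact $b_i \in (u,v)$. They are incongruent: since $a_1+a_2<s$, the distinct numbers $a_1,a_2$ cannot be side lengths of one triangle of perimeter $2s$.

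Let $\alpha_i,\beta_i,\gamma_i$ be the angles of $\Delta_i$ opposite $a_i,b_i,c_i$. After exchanging the indices if necessary, we have
\begin{equation}\label{eq:order}
\varphi>A>\theta(v)>\beta_1 \ge \beta_2>\theta(u) \ge \psi.
\end{equation}
Let $p_2$ be the point of the base at distance $a_1$ from $p_1$. Draw rays into $R$ from $p_1$ and $p_2$ with slopes $\beta_1$ and $\beta_2$, and write $\beta_3=\psi$. By \eqref{eq:order}, these rays split $R$ into a wedge of angle $\varphi-\beta_1$ and two half-strips $S_1,S_2$, where $S_i$ has base $p_ip_{i+1}$ and slopes $(\beta_i,\beta_{i+1})$. The wedge is admissible, because $\varphi-\beta_1>A-\theta(v) \ge 3\theta(v)$.

Let $w_i$ be the point at distance $c_i$ from $p_i$ on the new ray starting at $p_i$. The triangle $p_ip_{i+1}w_i$ is congruent to $\Delta_i$, and it lies in $S_i$ by convexity. The rest of $S_i$ is bounded by two rays and the segment $p_{i+1}w_i$, which has length $b_i \in (u,v)$. Its interior angle at $p_{i+1}$ is
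\[
\pi-\beta_{i+1}-\gamma_i=A+\alpha_i+\beta_i-\beta_{i+1}>A.
\]
Its interior angle at $w_i$ is $\pi-\alpha_i$, and $\alpha_i=\theta(a_i)<\theta(u)$ because $a_i<\frac v2 \le u$. So it is an admissible half-strip.

In both cases (b) and (c) hold by construction.
\end{proof}

Start with two complementary half-planes, regarded as wedges of angle $\pi$, and proceed in rounds. In each round apply Lemma~\ref{lem:split} in turn to each of the finitely many regions left by the previous round, always with $F$ the set of all shapes used so far. This produces a family of pairwise incongruent fair triangles with disjoint interiors. The family is locally finite, so its union $Z$ is closed. It remains to prove that $Z=\Hy$.

A \emph{chain} is an infinite sequence of regions $R_0 \supseteq R_1 \supseteq \cdots$ in which $R_{k+1}$ arises in the dissection of $R_k$. If a point of a region $R_0$ is not in $Z$, then it lies in all members of some chain starting with $R_0$.

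\begin{lem}\label{lem:chain}
A point that belongs to all members of a chain is an interior point of each of them.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:split} (b) and local finiteness, the vertices of $R_k$ leave every bounded set as $k \to \infty$. So do the bases, since their lengths are less than $s$. Suppose that $w$ belongs to all $R_k$ and lies on the boundary of one of them. Then it lies on the boundary of all later ones. So for all $k$ beyond some $k_0$, it lies on a bounding ray $r_k$ of $R_k$ and is not its starting point. Lemma~\ref{lem:split} (c) forces $r_{k+1} \subseteq r_k$. The starting points of these nested rays move towards $w$ without passing it. Hence they stay in a bounded set, a contradiction.
\end{proof}

By Lemma~\ref{lem:chain}, the boundary of every region is contained in $Z$. Suppose that some point $q$ is not in $Z$. Take a chain $(R_k)$ whose members contain $q$, and a point $w \in Z$ nearest to $q$. The segment $qw$ without its endpoint $w$ misses $Z$, so it misses the boundary of every $R_k$. Thus $w$ belongs to all $R_k$, and by Lemma~\ref{lem:chain} it is an interior point of each. But $w$ lies in one of the triangles, and for large $k$ that triangle does not meet the interior of $R_k$. This contradiction shows that $Z=\Hy$, and Theorem~\ref{thm:yes} is proved.
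\end{proof}

\begin{rem}
As $P \to \infty$, equation \eqref{eq:crit} together with $x>\frac s2$, $y<\frac s5$ and $3y+2z=s$ gives $z-y \to \log\frac32$ and $y=\frac15\big(s-2\log\frac32\big)+o(1)$. Hence, by \eqref{eq:g} and \eqref{eq:L},
\[
\pi-A^*(P) \sim \tfrac{10}3\big(\tfrac32\big)^{2/5}e^{-P/10}.
\]
For comparison, the area of the equilateral triangle of perimeter $P$ differs from $\pi$ by only $(6+o(1))e^{-P/6}$. So there is a range of areas above $A^*(P)$ for which uncountably many fair shapes exist. We show next that, outside a tiny part of this range, pairwise incongruent fair triangles cannot tile $\Hy$.
\end{rem}

\section{Areas and perimeters that do not occur}\label{sec:no}

We use two ideas of Kupavskii, Pach and Tardos \cite{kpt1}. One is to compare the number of tiles with the number of vertices that subdivide a side. The other, from the proof of their Theorem~7, is that a side is a union of sides of neighbouring tiles unless a collinear side runs past one of its endpoints, and that each vertex of a tile can play this role for only one side of that tile.

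\begin{thm}\label{thm:no}
Suppose that $\Hy$ has a tiling by pairwise incongruent triangles of area $A$ and perimeter $P$.
\begin{enumerate}
\item[(a)] If $P \ge 30$, then $A<A^*(P)+\epsilon(P)$.
\item[(b)] For every $P$, we have $A<P^{5/2}/11$.
\end{enumerate}
\end{thm}

As $P \to 0$, the area $A^*(P)$ is of order $P^2$. So part (b) shows that Theorem~\ref{thm:yes} would be false without a lower bound on $P$.

\begin{proof}
The main step is Lemma~\ref{lem:ratio}, which finds tiles with one side almost twice as long as another. Part (a) follows by deforming such a tile slightly, and part (b) by a separate count.

Fix the tiling. By Lemma~\ref{lem:basic} (a), no two tiles have a side length in common. In particular, no two tiles share a side. A vertex $p$ of a tile is a \emph{T-vertex} if it lies in the relative interior of a side of another tile. That side is unique, and we denote it by $\sigma(p)$. The tiles having $p$ as a vertex then fill an angle $\pi$. Listed consecutively in either direction, they form the \emph{fan} $U_1,\ldots,U_k$ at $p$. We call $U_2,\ldots,U_{k-1}$ its \emph{inner} tiles. All angles of tiles are less than $\pi-A$, so
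\[
k>\kappa:=\frac\pi{\pi-A}.
\]

A side is \emph{overlapped} at its endpoint $p$ if $p$ is a T-vertex and the side is collinear with $\sigma(p)$. Exactly two sides are overlapped at a T-vertex, one of $U_1$ and one of $U_k$. A side that is overlapped at neither endpoint is called \emph{composite}. Such a side is the union of sides of the tiles lying across it, which we call its \emph{pieces}. There are at least two pieces, since no side is shared. Each piece has an endpoint in the relative interior of the composite side and is overlapped there. So a piece is never composite. It also follows that T-vertices exist.

\begin{lem}\label{lem:ratio}
Let $\rho$ be the supremum, over all tiles, of the ratio of the longest side to the shortest side. Then $\rho \ge 2-2^{3-\kappa}$.
\end{lem}

\begin{proof}
We may assume that $\rho \le 2$ and $\kappa>3$. Then every side has length at least $\frac P5$. A composite side is longer than $\frac{2P}5$, because its pieces have distinct lengths. Hence no tile has two composite sides.

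Call a tile \emph{special} if it is the second tile $U_2$ of some fan and its side facing $U_1$ is not composite. We claim:
\begin{itemize}
\item[($*$)] An inner tile $U$ of the fan at $p$ has exactly one composite side $\sigma$. If $q \ne p$ is an endpoint of $\sigma$, then the piece of $\sigma$ ending at $q$ is a side of a special tile.
\end{itemize}
Indeed, no side of $U$ is overlapped at $p$, and at most one is overlapped at each of the other two vertices. On the other hand, at least two sides of $U$ are not composite. So exactly one side $\sigma$ is composite, and some side of $U$ is overlapped at $q$. Thus $q$ is a T-vertex, and $U$ can be taken as the first tile of the fan at $q$. Since $\sigma$ is not overlapped, it faces the second tile of that fan. The side of this second tile facing $U$ is the piece of $\sigma$ ending at $q$, which is not composite. This proves $(*)$.

By $(*)$, special tiles exist. Let $\mu \ge \frac P5$ be the infimum of their side lengths. Consider any fan $U_1,\ldots,U_k$ at a T-vertex $p$. For $2 \le i \le k-1$ let $\ell_i$ be the length of the composite side $\sigma_i$ of $U_i$. We show by downward induction on $i$ that
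\begin{equation}\label{eq:fan}
\ell_i \ge \big(2-2^{i+1-k}\big)\mu \quad\mbox{whenever $\sigma_i$ does not face $U_{i-1}$.}
\end{equation}

\emph{Case 1: $\sigma_i$ is opposite $p$.} By $(*)$, the pieces at both ends of $\sigma_i$ have length at least $\mu$. So $\ell_i \ge 2\mu$.

\emph{Case 2: $\sigma_i$ faces $U_{i+1}$.} By $(*)$, the piece at the endpoint other than $p$ has length at least $\mu$. This already gives \eqref{eq:fan} if $i=k-1$. Let $i<k-1$. The piece of $\sigma_i$ ending at $p$ is the side of $U_{i+1}$ facing $U_i$. It is not composite, so the induction hypothesis applies to $U_{i+1}$. Its length is at least $\frac12\ell_{i+1}$, because $\rho \le 2$. Hence
\[
\ell_i \ge \mu+\tfrac12\big(2-2^{i+2-k}\big)\mu=\big(2-2^{i+1-k}\big)\mu.
\]

By \eqref{eq:fan} with $i=2$, every special tile has a side of length at least $(2-2^{3-\kappa})\mu$. Some special tiles also have sides of length arbitrarily close to $\mu$, and the lemma follows.
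\end{proof}

We turn to (a). We may assume that $A \ge A^*(P)$. Write $X=e^{s/5}>20$ and $\epsilon=\epsilon(P)=e^{-0.4X}$. By \eqref{eq:L} and \eqref{eq:Astar},
\begin{equation}\label{eq:LA}
\pi-A \le L(A)<\frac{4.02}X.
\end{equation}
So $\kappa>0.78X$ and $2^{3-\kappa}<e^{2.08-0.54X}<\epsilon$. By Lemma~\ref{lem:ratio}, some tile has sides $a,b,c$ with $b>(2-\epsilon)a$. We have $b \le 2a$. Otherwise we could move $a$ and $b$ towards each other, keeping their sum fixed, until $b=2a$, and Lemma~\ref{lem:basic} (a) would give $A<A^*(P)$.

Put $\eta=\frac13(2a-b)$ and $y=s-b$. Since $a<s/(2-\epsilon)$,
\[
0 \le \eta<\frac{\epsilon a}3<\frac{\epsilon s}5=\epsilon\log X<0.01.
\]
From $2e^{-y}<g(y)<L(A)$ and \eqref{eq:LA} we get $e^y>X/2.01$, and hence $\sinh(y-\eta)>\frac X5$. In particular $b+\eta<s$. So $a-\eta$, $b+\eta$, $c$ are the sides of a triangle of perimeter $P$. As $b+\eta=2(a-\eta)$, its area $A'$ is at most $A^*(P)$. By \eqref{eq:L},
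\[
A-A^*(P) \le A-A' \le L(A')-L(A) \le g(y-\eta)-g(y) \le \frac\eta{\sinh(y-\eta)}<\frac{5\log X}X\,\epsilon<\epsilon.
\]

For (b), let $\ell$ be the supremum of the side lengths of the tiles. We assign to every side $\tau$ a T-vertex $p \in \tau$ with $\tau \subseteq \sigma(p)$. If $\tau$ has a vertex in its relative interior, we take such a vertex. Otherwise $\tau$ is properly contained in a side of another tile, and we take an endpoint of $\tau$ in the relative interior of that side. The sides assigned to one T-vertex $p$ cover $\sigma(p)$ at most twice, so their total length is at most $2\ell$.

Let $N(r)$ be the number of tiles that meet the disc of radius $r$ about a fixed point. The sides of these tiles are assigned to T-vertices in the disc of radius $r+s$. There are at most $N(r+s)$ such T-vertices, since the angles of each fan add up to $\pi$ while those of each tile add up to less than $\pi$. Therefore
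\[
2s\,N(r) \le 2\ell\,N(r+s) \quad\mbox{for all } r>0.
\]
Comparing areas gives $N(r)=O(e^r)$, so iteration yields $s/\ell \le e^s$. Thus $s-\ell \le s(1-e^{-s})<s^2$, and some tile has sides $a,b,c$ with $s-c<s^2$. Since $(s-a)(s-b) \le \frac{c^2}4<\frac{s^2}4$, formula \eqref{eq:lhuilier} gives
\[
A^2<16\tan^2\frac A4<s(s-a)(s-b)(s-c)<\frac{s^5}4=\frac{P^5}{128}<\frac{P^5}{121}.
\]
This proves (b), and with it Theorem~\ref{thm:no}.
\end{proof}

\end{document}
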